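\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\JL}{\operatorname{JL}}
\newcommand{\Speh}{\operatorname{Speh}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ang}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
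\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Distinction in the discrete spectrum]{Intertwining periods and local-global principles for distinction in the discrete spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all discrete automorphic representations of an inner form of $\GL_n$ that have a non-zero Galois period or twisted linear period, and all cuspidal ones that have a non-zero linear period. Matringe, Offen and Yang did this under the hypothesis that the Jacquet-Langlands transfer is cuspidal. Without that hypothesis the central $L$-value can drop out of the criterion, and a new local obstruction appears. The main step is an exact formula for the order of the pole of the open intertwining period of any irreducible unitary representation, over any local field of characteristic zero.
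\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem of the relative Langlands program is to decide which automorphic representations have a non-zero period over a given subgroup. For three families of symmetric pairs attached to inner forms of $\GL_n$, Matringe, Offen and Yang \cite{MOY} solved it for the representations whose Jacquet-Langlands transfer is cuspidal. In this paper we remove that hypothesis.

Let $F$ be a number field with adele ring $\A$. Let $B$ be a central simple $F$-algebra of degree $n$, and write $d_v$ for its index at a place $v$. The group $G$ will be $B^\times$, or $(B\otimes_FE)^\times$ for a quadratic extension $E/F$, and $H$ will be a symmetric subgroup. By a \emph{discrete} representation we mean an irreducible subrepresentation of $L^2(\R_{>0}G(F)\backslash G(\A))$. It is \emph{distinguished} if
\[
\cP(f)=\int_{\R_{>0}H(F)\backslash H(\A)}f(h)\,dh
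\]
is non-zero for some automorphic form $f$ in its space. This integral converges for cusp forms \cite{AGR}. In the Galois and twisted linear cases it converges on the whole discrete spectrum (see Section \ref{s:res}).

By \cite{Bad,BR,MW89}, the transfer of a discrete $\pi$ has the form
\[
\JL(\pi)=\Speh(\sigma,k),
\]
the irreducible quotient of $\sigma|\cdot|^{(k-1)/2}\times\dots\times\sigma|\cdot|^{(1-k)/2}$, for a unique $k\mid n$ and a unique cuspidal representation $\sigma$ of $\GL_{n/k}$. The results of \cite{MOY} are the case $k=1$. The case $k>1$ comprises the residual spectrum and, if $G$ is not quasi-split, a family of non-tempered cuspidal representations.

Our local conditions concern the \emph{summands}, that is the irreducible constituents, of the Langlands parameter $\phi_{\sigma_v}$. We write $S_l$ for the parameter of the Steinberg representation of $\GL_l$. At an archimedean place only $S_1$, the trivial character, is considered.

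\subsection{The main result: Galois periods}
Let $G=(B\otimes_FE)^\times$ and $H=B^\times$.

\begin{theorem}\label{t:gal}
Let $\pi$ be a discrete representation of $G(\A)$ with $\JL(\pi)=\Speh(\sigma,k)$. Then $\pi$ is distinguished if and only if
\begin{enumerate}
\item $L(s,\sigma,\As^+)$ has a pole at $s=1$, and
\item for every place $v$ of $F$ not split in $E$ and every conjugate-orthogonal summand $\xi$ of $\phi_{\sigma_v}$, the index $d_v$ divides $k\dim\xi$.
\end{enumerate}
\end{theorem}

The second condition is automatic when $d_v$ is odd. For $B$ split, the theorem is due to Flicker and Flicker-Zinoviev \cite{Fli,FZ} if $k=1$, and the residual spectrum was treated by Yamana \cite{Yam}. For $k=1$ and any $B$ it is \cite[Theorems 1.1 and 1.2]{MOY}, which followed work of Flicker and Hakim \cite{FH}.

\subsection{The main result: Linear periods}
Let $B=M_{2m}(D)$ with $D$ a division algebra, $G=B^\times$ and $H=\GL_m(D)\times\GL_m(D)$. The linear period of a residual form need not converge, so here we only consider cusp forms.

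\begin{theorem}\label{t:lin}
Let $\pi$ be a cuspidal discrete representation of $G(\A)$ with $\JL(\pi)=\Speh(\sigma,k)$. Then $\pi$ is distinguished if and only if
\begin{enumerate}
\item $L(s,\sigma,\wedge^2)$ has a pole at $s=1$;
\item $k$ is even or $L(\frac12,\sigma)\ne0$;
\item for every $v$ and every symplectic summand $\xi$ of $\phi_{\sigma_v}$, $2d_v$ divides $k\dim\xi$;
\item for every $v$ such that $k/d_v$ is an odd integer, $\phi_{\sigma_v}$ has no summand $S_l$ with $l<d_v$ and $l\not\equiv d_v\pmod 2$.
\end{enumerate}
\end{theorem}

For $k=1$ the last condition is empty, and this is \cite[Theorem 1.3]{MOY}, which extends the theorem of Friedberg and Jacquet \cite{FJ}. The first cuspidal representations with $k>1$ occur on $\GL_2$ over a quaternion algebra. Gan and Takeda \cite{GT} realized them as theta lifts in their study of Shalika periods.

\subsection{The main result: Twisted linear periods}
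Suppose that $E\subset B$, let $G=B^\times$ and let $H$ be the centralizer of $E$. Denote by $\eta$ the quadratic character of $E/F$. For a symplectic parameter $\xi$ at $v$, set
\begin{equation}\label{e:eps}
\varepsilon(\xi)=\eta_v(-1)^{\dim\xi/2}\,\epsilon(\tfrac12,\xi)\,\epsilon(\tfrac12,\xi\otimes\eta_v)\in\{\pm1\}.
\end{equation}
The characters $1$ and $\eta\circ\Nrd$ of $G(\A)$ are obviously distinguished.

\begin{theorem}\label{t:tw}
Let $\pi$ be any other discrete representation of $G(\A)$, with $\JL(\pi)=\Speh(\sigma,k)$. Then $\pi$ is distinguished if and only if
\begin{enumerate}
\item $L(s,\sigma,\wedge^2)$ has a pole at $s=1$;
\item $k$ is even or $L(\frac12,\sigma)L(\frac12,\sigma\otimes\eta)\ne0$;
\item $\varepsilon(\xi)^k=(-1)^{k\dim\xi/d_v}$ for every $v$ and every symplectic summand $\xi$ of $\phi_{\sigma_v}$;
\item for every $v$ split in $E$ such that $k/d_v$ is an odd integer, $\phi_{\sigma_v}$ has no summand $S_l$ with $l<d_v$ and $l\not\equiv d_v\pmod2$.
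\end{enumerate}
\end{theorem}

The exponent in (3) is always an integer. For $k=1$ this is \cite[Theorem 1.4]{MOY}, with the local conditions written in terms of root numbers, and for $n=2$ it goes back to Waldspurger \cite{Wal}. As in \cite{MOY}, the period is not twisted by a character of $H$. For even $k$ the central value plays no role.

\begin{example}
Let $D$ be a quaternion division algebra over $\mathbb Q$ and let $\sigma$ be attached to Ramanujan's $\Delta$. Then $\Speh(\sigma,2)=\JL(\pi)$ for a cuspidal $\pi$ on $\GL_2(D_\A)$. Condition (3) is clear, and (4) holds because $\tau(p)\ne2p^{11/2}$. So $\pi$ is distinguished for every quadratic field $E$, although $L(\frac12,\sigma\otimes\eta)=0$ whenever $E$ is imaginary.
\end{example}

\subsection{The technique of proof and the main local result}
For cuspidal $\pi$ we follow the strategy of \cite{MOY}. The Maass-Selberg relations tie distinction to a pole at $s=0$ of the open intertwining period $J_\pi(s)$ on $\pi[s]\times\pi^*[-s]$, where $\pi^*$ is the dual of $\pi$, or its conjugate dual in the Galois case. This period is an Euler product, so the problem is to find the orders of its local factors. Theorem 6.10 of \cite{MOY} treats generic representations. We prove the following in Section \ref{s:sing}.

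\begin{theorem}\label{t:loc}
Let $\pi$ be an irreducible representation of $\GL_m(D)$ over a local field of characteristic zero. Assume that $\pi\times\pi^*$ is irreducible, as is the case if $\pi$ is unitary. Then
\[
\Ord_{s=0}J_\pi(s)=\Ord_{s=0}C(s,\phi_\pi)-b(\phi_\pi).
\]
\end{theorem}

Here $\Ord$ is the order of the pole and $C$ is the quotient of $L$-factors \eqref{e:C}. The integer $b(\phi_\pi)$ counts the members of the Langlands data of $\pi$ that are not distinguished although their parameter is symplectic (conjugate-orthogonal in the Galois case). To prove the theorem we pull $J_\pi(s)$ back to the standard module of $\pi\times\pi^*$, where its order can be read off. This uses functional equations of intertwining periods in the manner of \cite{JLR,LR,FLO}, and takes the results of \cite{MOY} on discrete series as input.

Three further steps are needed.
\begin{itemize}
\item For $k>1$ the parameters of $\pi_v$ and of $\JL(\pi)_v$ can differ. Comparing them in Section \ref{s:L} produces the local conditions above.
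\item The Maass-Selberg relations detect distinction only if the global intertwining operator equals $-1$ at $s=0$. In Section \ref{s:cusp} we deduce this sign from the parity of $\Ord_{s=0}J_\pi(s)$.
\item In Section \ref{s:res} we reach the residual spectrum by an induction that removes two cuspidal blocks at a time. Like \cite{JR,Yam}, it computes periods by taking residues.
\end{itemize}

\section{Notation and preliminaries}

The field $F$ is a number field or a local field of characteristic zero. For a meromorphic function or family of linear forms, $\Ord$ is the order of the pole, so it is negative at a zero. We write $\doteq$ for equality up to a scalar function that is holomorphic and non-zero at the origin. The symbol $\one(\cdot)$ equals $1$ if its argument is true and $0$ otherwise.

\subsection{The symmetric pairs}
Let $F'=E$ in the Galois case and $F'=F$ otherwise. Let $D$ be a central division $F'$-algebra of degree $d$. We describe the three families through an algebra $\cA=D\oplus D\bj$, where $\bj$ normalizes $D$ and $\bj^2\in D^\times$.
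\begin{itemize}
\item In the Galois case, $\cA$ is the central simple $F$-algebra in the Brauer class of $B$ in which $D$ is the centralizer of $E$, and $\bj$ induces the conjugation of $E$.
\item In the twisted linear case, $\cA=D\otimes_FE$ and $\bj\in E^\times$ has trace zero.
\item The linear case is the same with $E=F\times F$ and $\eta=1$. In this case all $\cA$-modules are required to be free.
\end{itemize}
For a right $D$-space $W$ put $G(W)=\GL_D(W)$. For a right $\cA$-module $V$ put $H(V)=\GL_\cA(V)$. This is the subgroup of $G(V)$ fixed by the involution $\theta$ given by conjugation by $\bj$. The pairs of the introduction, which are those of \cite[\S2.5]{MOY}, are the pairs $(G(V),H(V))$. If $Q$ is the stabilizer of a flag of $\cA$-submodules, then
\begin{equation}\label{e:mod}
\delta_Q^{1/2}|_{Q\cap H(V)}=\delta_{Q\cap H(V)}.
\end{equation}

The completion of a global pair at a place $v$ is, by Morita equivalence, a local pair of the same kind, except when $v$ splits in a quadratic extension $E$. There a twisted linear pair becomes linear, and a Galois pair becomes the \emph{group case} $(H_v\times H_v,H_v)$. The group case is dealt with in Remark \ref{r:grp}. For the rest of this section $F$ is local.

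\subsection{Representations and parameters}
Representations are smooth and of finite length, and are Casselman-Wallach representations if $F$ is archimedean. We write $\pi[s]=\pi\otimes|\Nrd|_{F'}^s$. If $\pi_i$ is a representation of $G(W_i)$, then $\pi_1\times\dots\times\pi_r$ is normalized induction from the stabilizer of the flag $W_1\subset W_1\oplus W_2\subset\cdots$. Thus permuting the factors changes the parabolic subgroup but not the Levi subgroup. A product of irreducible unitary representations is irreducible (see \cite{Sec,BR}).

An essentially square-integrable $\delta$ has an \emph{exponent} $e(\delta)\in\R$, such that $\delta[-e(\delta)]$ is unitary, and an irreducible parameter $\phi_\delta$, that of $\JL(\delta)$. If $\pi$ is irreducible with Langlands data $\delta_1,\dots,\delta_r$, set $\phi_\pi=\bigoplus\phi_{\delta_i}$. For a parameter $\phi$ set
\[
\phi\ang k=\bigoplus_{t\in X_k}\phi[t],\qquad X_k=\{\tfrac{k-1}2,\tfrac{k-3}2,\dots,\tfrac{1-k}2\}.
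\]

Let $W^\cA=W\otimes_D\cA=W\oplus W\bj$. The involution $\theta$ of $G(W^\cA)$ exchanges $G(W)$ and $G(W\bj)$. To a representation $\pi$ of $G(W)$ we attach the representation $\pi^*=\pi^\vee\circ\theta$ of $G(W\bj)$. Let $\phi^c$ be the Galois conjugate of $\phi$ in the Galois case and $\phi$ itself otherwise, and let $\phi^*=(\phi^c)^\vee$. Then $\phi_{\pi^*}=\phi_\pi^*$.

A parameter is of \emph{type} $+$ (resp.\ $-$) if it is conjugate-orthogonal (resp.\ conjugate-symplectic) in the Galois case, and symplectic (resp.\ orthogonal) in the other cases. For $\phi$ of type $+$, the sign $\varepsilon(\phi)$ is given by \eqref{e:eps} in the twisted linear case and equals $1$ otherwise. It is multiplicative, and $\varepsilon(\phi\oplus\phi^*)=1$ for every $\phi$.

\subsection{The Jacquet-Langlands correspondence}\label{ss:JL}
Let $\phi$ be the parameter of a unitary generic representation of $\GL_N(F')$. Its summands have exponents in $(-\frac12,\frac12)$, and $\phi\ang k$ is the parameter of a unitary representation. Suppose that the latter has a non-zero transfer to $\GL_m(D)$, $md=kN$, in the sense of \cite{Bad,BR}. Up to sign this transfer is an irreducible unitary representation, which we denote by $U(\phi,k)$. If $\pi$ is discrete and $\JL(\pi)=\Speh(\sigma,k)$, then $\pi_v=U(\phi_{\sigma_v},k)$.

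The parameter of $U(\phi,k)$ is $\bigoplus\xi'$, where $\xi$ runs over the summands of $\phi$ and $\xi'$ is as follows (see \cite{Tad}, \cite[Proposition 3.7 and \S2.9]{Bad} and \cite[\S13]{BR}).
\begin{itemize}
\item[(a)] If $d\mid\dim\xi$, then $\xi'=\xi\ang k$.
\item[(b)] Suppose that $F$ is $p$-adic and $d\nmid\dim\xi$. Write $\xi=\rho\otimes S_l$, with $\rho$ an irreducible representation of the Weil group. Write $\dim\rho/d=m_0/u$ in lowest terms, and $l=uq+h$ with $0<h<u$. Then $k=uk'$ for an integer $k'$, and, with $S_0=0$,
\[
\xi'=\bigoplus_{t\in X_{k'}}\Big((\rho\otimes S_{u(q+1)})\ang h\oplus(\rho\otimes S_{uq})\ang{u-h}\Big)[ut].
\]
\item[(c)] If $D=\mathbb H$ and $\dim\xi=1$, then $k=2k'$ and $\xi'=\bigoplus_{t\in X_{k'}}(\xi\otimes\St)[2t]$, where $\St$ is the parameter of the trivial character of $\mathbb H^\times$.
\end{itemize}
In all cases $d\mid k\dim\xi$, and the exponents of $\xi'$ lie in $(-\frac k2,\frac k2)$. The representations of the split group with parameters $\xi'$ and $\xi\ang k$ are subquotients of a single representation induced from cuspidal data. Hence $\xi'$ and $\xi\ang k$ have the same standard and Rankin-Selberg $\gamma$-factors.

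\subsection{Distinction and compatibility}
Set $\kappa=1$ in the Galois case when $B$ has odd index, and $\kappa=-1$ in every other case. In the Galois case the index of $B$ is $d$ if $\kappa=1$ and $2d$ if $\kappa=-1$. If $W$ admits no $\cA$-module structure, then by convention no representation of $G(W)$ is distinguished. We use two known results.
\begin{itemize}
\item[(D1)] An essentially square-integrable representation $\delta$ of $\GL_m(D)$ is distinguished if and only if $\phi_\delta$ is of type $+$ and $\varepsilon(\phi_\delta)=\kappa^m$.
\item[(D2)] If $\pi$ is irreducible and distinguished, then its invariant linear form is unique up to a scalar and $\pi\simeq\pi^*$. Moreover, its Langlands data can be partitioned into distinguished representations and pairs $\{\delta,\delta^*\}$.
\end{itemize}
In the Galois case (D1) is \cite[Theorem 1]{BP}, and it is trivial for $\C/\R$. In the other cases it is the $\epsilon$-dichotomy theorem. See \cite[Theorem 10.1]{MOY} for the statement and its many contributors, and \cite{Mat} for the last step of its proof. Statement (D2) is \cite[Theorems 4.6 and 4.11]{MOY}.

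\begin{definition}
Let $\phi$ be a parameter such that $d\mid k\dim\xi$ for all its summands $\xi$. Summands are counted with multiplicity.
\begin{itemize}
\item Let $b_k(\phi)$ be the number of summands $\xi$ of type $+$ with $\varepsilon(\xi)^k\ne\kappa^{k\dim\xi/d}$. Write $b=b_1$.
\item In the linear case, if $k/d$ is an odd integer, let $a_k(\phi)$ be the number of summands $S_l$ with $l<d$ and $l\not\equiv d\pmod 2$. Otherwise let $a_k(\phi)=0$.
\end{itemize}
\end{definition}

The local conditions in Theorems \ref{t:gal}--\ref{t:tw} say exactly that $a_k(\phi_{\sigma_v})=b_k(\phi_{\sigma_v})=0$ for all $v$. By (D1) and (D2), an irreducible distinguished representation $\pi$ of $\GL_m(D)$ has a parameter of type $+$, and
\begin{equation}\label{e:distpar}
b(\phi_\pi)\ \text{is even},\qquad\varepsilon(\phi_\pi)=\kappa^m.
\end{equation}

\section{Local $L$-factors and global $L$-functions}\label{s:L}

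\subsection{The $L$-factors attached to the pair}
In the Galois case let $L^\pm(s,\phi)=L(s,\As^\pm\phi)$ and $L_E(s,\phi)=1$. In the other cases let
\[
L^+(s,\phi)=L(s,\wedge^2\phi),\quad L^-(s,\phi)=L(s,\Sym^2\phi),\quad L_E(s,\phi)=L(s,\phi)L(s,\phi\otimes\eta).
\]
Then $L^+(s,\phi)L^-(s,\phi)=L(s,\phi\otimes\phi^c)$. Put $R(s,\phi)=L(s,\phi)/L(s+1,\phi)$ and
\begin{equation}\label{e:C}
C(s,\phi)=L_E(s+\tfrac12,\phi)\,\frac{L^+(2s,\phi)}{L^-(2s+1,\phi)}.
\end{equation}
We have $C(s,\phi[t])=C(s+t,\phi)$ and
\begin{equation}\label{e:Cmult}
C(s,\phi_1\oplus\phi_2)=C(s,\phi_1)\,C(s,\phi_2)\,R(2s,\phi_2\otimes\phi_1^c).
\end{equation}
For $\phi\ang k$ the resulting product telescopes to
\begin{equation}\label{e:Ck}
C(s,\phi\ang k)=\prod_{t\in X_k}L_E(s+t+\tfrac12,\phi)\ \prod_{i=0}^{k-1}\frac{L^+(2s-i,\phi)}{L^-(2s+i+1,\phi)}.
\end{equation}
Finally write $\Ord_{s=0}C(s,\phi)=z(\phi)+w(\phi)$, where
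\[
z(\phi)=\Ord_{s=1/2}L_E(s,\phi),\qquad w(\phi)=\Ord_{s=0}\frac{L^+(s,\phi)}{L^-(s+1,\phi)}.
\]

\subsection{Behaviour under the Jacquet-Langlands correspondence}

\begin{proposition}\label{p:compare}
Let $\pi=U(\phi,k)$ be a representation of $\GL_m(D)$, with $\phi\simeq\phi^*$. Then
\begin{enumerate}
\item $\Ord_{s=0}C(s,\phi_\pi)-b(\phi_\pi)=\Ord_{s=0}C(s,\phi\ang k)-b_k(\phi)-2a_k(\phi)$;
\item $(-1)^{w(\phi_\pi)-w(\phi\ang k)}=\kappa^{m(k-1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a parameter $\psi$ let $\Delta(\psi)$ be the sum of the orders of $L^+(s,\psi)/L^-(s,\psi)$ at $s=0$ and at $s=1$. Unlike $w$, the function $\Delta$ is additive. If $\psi\simeq\psi^*$, then
\[
2w(\psi)=\Delta(\psi)+\Ord_{s=0}R(s,\psi\otimes\psi^\vee)=\Delta(\psi)-\Ord_{s=0}\gamma(s,\psi\otimes\psi^\vee).
\]
The last term is the same for $\phi_\pi$ and for $\phi\ang k$. For a summand $\xi$ of $\phi$ set
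\[
x=\tfrac12\big(\Delta(\xi')-\Delta(\xi\ang k)\big),\qquad y=z(\xi')-z(\xi\ang k).
\]
Then $w(\phi_\pi)-w(\phi\ang k)$ is the sum of the numbers $x$. We will show that
\begin{gather}
x+y-b(\xi')=-b_k(\xi)-2a_k(\xi),\label{e:xy}\\
x\text{ is odd}\iff\xi\simeq\xi^*,\ k\text{ is even and }k\dim\xi/d\text{ is odd}.\label{e:xodd}
\end{gather}
Summing \eqref{e:xy} gives (1). Statement \eqref{e:xodd} gives (2) for odd $k$. For even $k$ it gives $\sum x\equiv m\pmod2$, because the summands with $\xi\not\simeq\xi^*$ come in pairs. This is (2), since if $\kappa=1$ then $d$ is odd and so $m$ is even.

We go through the cases of \S\ref{ss:JL}. In case (a) we have $x=y=a_k(\xi)=0$. The only twist $\xi[t]$, $t\in X_k$, that can be of type $+$ is $\xi$ itself, and it occurs exactly when $k$ is odd. Hence $b(\xi')=b_k(\xi)$.

In cases (b) and (c) suppose first that $\xi\not\simeq\xi^*$. In case (b) the bound on the exponent shows that $\rho[t]\not\simeq\rho[t]^*$ for all $t\in\frac12\Z$. In case (c) it shows that $\xi=\sgn^i|\cdot|^\alpha$ with $2\alpha\notin\Z$. None of the $L$-factors involved then has a pole at the relevant points, and every term of \eqref{e:xy} vanishes. From now on $\xi\simeq\xi^*$.

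\emph{Case (b).} Let $\varsigma=\pm1$ be the type of $\rho$. Let $\mu\in\{0,1,2\}$ be the multiplicity of $\rho$ in $1\oplus\eta$, with $\mu=0$ in the Galois case. Note that $\mu>0$ forces $\varsigma=-1$. The parameter $\rho\otimes S_p$ has type $\varsigma(-1)^{p-1}$. By the Clebsch-Gordan formula,
\[
\frac{L^+}{L^-}(s,\rho\otimes S_p[t])=\prod_{i=0}^{p-1}\Big(\frac{L^+}{L^-}(s+2t+p-1-i,\rho)\Big)^{(-1)^i}.
\]
On the real line, $(L^+/L^-)(s,\rho)$ has order $\varsigma$ at $0$ and order zero elsewhere. Therefore, for $t\in\frac12\Z$,
\begin{equation}\label{e:Dz}
\begin{split}
\Delta(\rho\otimes S_p[t])&=\varsigma\big(\one(2t=-p)+(-1)^{p-1}\one(t=0)\big),\\
z(\rho\otimes S_p[t])&=\mu\,\one(2t=-p).
\end{split}
\end{equation}
The first formula also holds for $p=0$. Next, $\epsilon(\frac12,\rho\otimes S_p)=\epsilon(\frac12,\rho)^p\det(-\mathrm{Fr}\,|\,\rho^I)^{p-1}$, where $I$ is the inertia group. It follows that if $p>0$ and $\rho\otimes S_p$ is of type $+$, then
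\begin{equation}\label{e:epsS}
\varepsilon(\rho\otimes S_p)=\varepsilon(\rho)\ \text{ for $p$ odd},\qquad\varepsilon(\rho\otimes S_p)=(-1)^\mu\ \text{ for $p$ even}.
\end{equation}

The summands of $\xi'$ have the form $\rho\otimes S_{uj}[ut+c]$ with $j\in\{q,q+1\}$, $t\in X_{k'}$ and $|c|<u/2$. By \eqref{e:Dz}, only those with $c=0$ contribute to $\Delta$ or $z$, and the same holds for $b$. Let $Y\subset\{q,q+1\}$ be the set of $j$ for which $c=0$ occurs, allowing $j=0$. So $q+1\in Y$ if and only if $h$ is odd, and $q\in Y$ if and only if $u-h$ is odd. Explicitly:
\begin{itemize}
\item if $u$ is odd, then $Y=\{j\}$ with $j\equiv l\pmod 2$;
\item if $u$ is even, then $Y=\emptyset$ for $l$ even and $Y=\{q,q+1\}$ for $l$ odd.
\end{itemize}
For $j\in\{q,q+1\}$ we have $-j/2\in X_{k'}$ if and only if $k'+j$ is odd and $k>l$. In each of the above cases this gives
\[
\#\{j\in Y:-j/2\in X_{k'}\}=\one(k>l,\ k+l\text{ odd})=\one(-l/2\in X_k).
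\]
Put $\omega=\one(0\in Y,\ k'\text{ odd})=\one(l<u,\ u-l\text{ odd},\ k'\text{ odd})$. Then \eqref{e:Dz} yields
\[
x=\frac\varsigma2\Big(\one(k'\text{ odd})\sum_{j\in Y}(-1)^{uj-1}-\one(k\text{ odd})(-1)^{l-1}\Big),\qquad y=-\mu\omega.
\]
Also $a_k(\xi)=\one(\mu=2)\,\omega$, because $u=d$ when $\rho=1$.

If $k'$ is even, all terms of \eqref{e:xy} vanish. Let $k'$ be odd. The summands of $\xi'$ of exponent zero are the $\rho\otimes S_{uj}$ with $0\ne j\in Y$. We have $\dim(\rho\otimes S_{uj})/d=jm_0$ and $k\dim\xi/d=k'lm_0$. If $u$ is even, then $m_0$ is odd and $\kappa=-1$. Using \eqref{e:epsS} we obtain the following table.
\[
\begin{array}{l|ccccc}
&x&y&b(\xi')&b_k(\xi)&a_k(\xi)\\ \hline
u\text{ odd},\ Y\ne\{0\}&0&0&b_k(\xi)&b_k(\xi)&0\\
u\text{ odd},\ Y=\{0\}&0&-\mu&0&\one(\mu=1)&\one(\mu=2)\\
u\text{ even},\ l\text{ even}&0&0&0&0&0\\
u\text{ even},\ l\text{ odd},\ \varsigma=1&-1&0&0&1&0\\
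u\text{ even},\ l\text{ odd},\ \varsigma=-1,\ q>0&1&0&1&0&0\\
u\text{ even},\ l\text{ odd},\ \varsigma=-1,\ q=0&1&-\mu&\one(\mu\ne1)&0&\one(\mu=2)
\end{array}
\]
Every row satisfies \eqref{e:xy} and \eqref{e:xodd}.

\emph{Case (c).} Here $\xi=\sgn^i$ with $i\in\{0,1\}$, and $\xi\otimes\St\simeq\St$. Let $\mu$ be the multiplicity of $\xi$ in $1\oplus\eta$. We have
\[
\frac{L^+}{L^-}(s,\xi)=\frac1{\Gamma_\R(s)},\qquad\frac{L^+}{L^-}(s,\St)=\frac{\Gamma_\R(s)}{\Gamma_\R(s+1)\Gamma_\C(s+1)}.
\]
Hence $\Delta(\xi\ang k)=-k'$ and $\Delta(\xi')=\one(k'\text{ odd})-2\lfloor k'/2\rfloor$, so $x=\one(k'\text{ odd})$. Further, $L(s,\xi)=\Gamma_\R(s+i)$ and $L(s,\St)=\Gamma_\C(s+\frac12)$. So the order of $L(s,\xi')$ at $\frac12$ is $\lfloor k'/2\rfloor$, while that of $L(s,\xi\ang k)$ is $\lceil k'/2\rceil$ for $i=0$ and $\lfloor k'/2\rfloor$ for $i=1$. Thus $y=-\mu\,\one(k'\text{ odd})$. Finally $\varepsilon(\St)=(-1)^\mu$. All terms therefore vanish for $k'$ even, and for $k'$ odd they are given by the last row of the table.
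\end{proof}

\subsection{The global $L$-functions}
Let $F$ be a number field and let $\sigma\simeq\sigma^*$ be a cuspidal representation of $\GL_N(\A_{F'})$. Outside the Galois case assume that $\sigma\ne1,\eta$. Let $C(s)=\prod_vC(s,\phi_{\sigma_v}\ang k)$, and let $C^S(s)$ be the product over $v$ outside a finite set $S$. Put $\varsigma_\sigma=1$ if $L^+(s,\sigma)$ has a pole at $s=1$, and $\varsigma_\sigma=-1$ otherwise.

\begin{lemma}\label{l:globalL}
We have $\Ord_{s=0}C(s)=\varsigma_\sigma+\one(k\text{ odd})\Ord_{s=1/2}L_E(s,\sigma)$, and the second term is non-positive. The function $C^S(s)$ has order $\one(\varsigma_\sigma=1)$ at $s=k/2$, and order zero at $s=jk/2$ for every integer $j\ge2$.
\end{lemma}

\begin{proof}
The completed functions $L^\pm(s,\sigma)$ and $L_E(s,\sigma)$ satisfy functional equations under $s\mapsto1-s$. Exactly one of $L^\pm(s,\sigma)$ has a pole at $s=1$; it is simple, and the other function is non-zero there \cite[Theorems 3.9 and 3.11]{MOY}. Both are finite and non-zero for $s\ge2$. The function $L_E(s,\sigma)$ is entire and non-zero for $s\ge1$. All the local factors are finite for $s\ge1$. The lemma now follows from \eqref{e:Ck}, whose second product contributes $\varsigma_\sigma$ at $s=0$.
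\end{proof}

\section{Local intertwining periods: preliminaries}

In this section and the next, $F$ is local.

\subsection{Open and closed periods}
Let $\pi$ be a representation of $G(W)$. The stabilizer of $W$ in $H(W^\cA)$ is a copy of $G(W)$, and it preserves the canonical pairing $\ang{\cdot}$ on $\pi\otimes\pi^*$. The \emph{open intertwining period} on $\pi[s]\times\pi^*[-s]$ is
\[
J_\pi(\varphi,s)=\int_{G(W)\backslash H(W^\cA)}\ang{\varphi_s(h)}\,dh.
\]
It converges for $\operatorname{Re}s\gg0$ and continues meromorphically (see \cite{MOY24} and \cite[\S5]{MOY}). Its restriction to sections supported in the open orbit is entire and nowhere zero. So its order is non-negative at every point.

If $\ell_i$ is an $H(V_i)$-invariant form on a representation $\tau_i$ of $G(V_i)$, then by \eqref{e:mod}
\[
(\ell_1\boxtimes\ell_2)(\varphi)=\int_{(Q\cap H)\backslash H}(\ell_1\otimes\ell_2)(\varphi(h))\,dh
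\]
is an invariant form on $\tau_1\times\tau_2$. Here $H=H(V_1\oplus V_2)$ and $Q$ is the stabilizer of $V_1$. The domain of integration is a compact orbit in the flag variety. Hence $\boxtimes$ preserves holomorphy, and $\ell_1\boxtimes\ell_2\ne0$ if both $\ell_i$ are non-zero. The operation is associative and compatible with intertwining maps in each factor.

We write $M(\tau_1,\tau_2):\tau_1\times\tau_2\to\tau_2\times\tau_1$ for the standard intertwining operator. The second part of the next lemma is a form of \cite[Propositions 5.3 and 5.4]{MOY}.

\begin{lemma}\label{l:formal}
\begin{enumerate}
\item For an intertwining map $f:\pi\to\pi'$ we have $J_{\pi'}(s)\circ(f\times1)=J_\pi(s)\circ(1\times f^*)$.
\item With compatible measures,
\[
J_{\pi_1\times\pi_2}(s)=\big(J_{\pi_1}(s)\boxtimes J_{\pi_2}(s)\big)\circ\big(1\times M(\pi_2[s],\pi_1^*[-s])\times1\big).
\]
\end{enumerate}
\end{lemma}

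\begin{proof}
In (1) the two integrands are equal. For (2), let $P$ and $P'$ be the parabolic subgroups given by the orderings $(W_1,W_2,W_1\bj,W_2\bj)$ and $(W_1,W_1\bj,W_2,W_2\bj)$. The left side is an integral over $(P\cap H)\backslash H$, and $J_{\pi_1}(s)\boxtimes J_{\pi_2}(s)$ is an integral over $(P'\cap H)\backslash H$. The groups $P\cap H\subset P'\cap H$ have the same Levi part $G(W_1)\times G(W_2)$. Their unipotent radicals are $\Hom_D(W_2,W_1)$ and $\Hom_D(W_2,W_1\oplus W_1\bj)$. For $\operatorname{Re}s\gg0$ integrate in stages. The inner integral, over $\Hom_D(W_2,W_1\bj)$, is the intertwining operator.
\end{proof}

For unramified data and the normalized spherical section we have
\begin{equation}\label{e:unr}
J_\pi(\varphi^\circ,s)=C(s,\phi_\pi).
\end{equation}
For principal series see \cite[Proposition 6.4]{MOY}. (Lemma \ref{l:formal}(2), \eqref{e:Cmult} and the Gindikin-Karpelevich formula reduce this to a geometric series on $\GL_2$, whatever the parity of $\dim W$.) The integrand depends only on the zonal spherical function of $\pi$, so \eqref{e:unr} holds for every spherical $\pi$.

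\subsection{A non-vanishing lemma}

\begin{lemma}\label{l:support}
Let $\gamma$ be a representation of $G(W)$ such that $J_\gamma(s)$ is holomorphic at $0$. Let $\ell$ be an $H(V')$-invariant form on a representation $\tau$ of $G(V')$. Let $\Phi:\tau'\to\gamma^*\times\tau$ be an intertwining map such that $(1\otimes\ell)((\Phi x)(1))\ne0$ for some $x\in\tau'$. Then the form $(J_\gamma(0)\boxtimes\ell)\circ(1\times\Phi)$ on $\gamma\times\tau'$ is non-zero.
\end{lemma}

\begin{proof}
Let $V=W^\cA\oplus V'$ and $H=H(V)$, and let $P$ be the stabilizer of $W$ in $G(V)$. Since $\Hom_\cA(W^\cA,V)=\Hom_D(W,V)$, the set $PH$ is open. Let $\varphi\in\gamma\times\tau'$ have compact support in $P\backslash PH$. Every $H$-translate $W_1$ of $W$ satisfies $W_1\cap W_1\bj=0$. So for $h\in H$ the section $g\mapsto\varphi(gh)$ on $G(W^\cA)$ has compact support in the open orbit, and $J_\gamma(0)$ is given on it by its defining integral. The value of our form at $\varphi$ is therefore
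\[
\int_{(P\cap H)\backslash H}\beta(\varphi(h))\,dh,\qquad\beta(v\otimes x)=\ang{v\otimes(1\otimes\ell)((\Phi x)(1))}.
\]
By hypothesis $\beta\ne0$. The integral is then non-zero for a suitable $\varphi$ supported near the base point of $P\backslash PH$.
\end{proof}

The same proof works over a finite product of local fields, group case included.

\subsection{Discrete series}\label{ss:ds}
Set $J^\natural_\pi(s)=C(s,\phi_\pi)^{-1}J_\pi(s)$. We use this notation also when $\pi$ is a product of essentially square-integrable representations, with $\phi_\pi$ the sum of their parameters. Normalize $M(\delta,\delta')$ by dividing it by $R(0,\phi_\delta\otimes\phi_{\delta'}^\vee)$, and extend this to products. Up to $\epsilon$-factors this is the normalization of \cite[Chapter 2, Lemma 2.1]{AC}; see \cite[\S2.7]{MOY}. The normalized operators $N$ are meromorphic in the twists of the factors, and have the following standard properties.
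\begin{itemize}
\item[(N1)] They are transitive up to $\doteq$.
\item[(N2)] $N(\delta[s],\delta')$ is holomorphic at $0$ if $e(\delta)\ge e(\delta')$. If $e(\delta)>e(\delta')$, then $N\doteq M$ and the integral defining $M$ converges.
\item[(N3)] The operator that reverses the factors of a standard module is non-zero, and its image is the Langlands quotient.
\end{itemize}
By \eqref{e:Cmult}, Lemma \ref{l:formal}(2) remains true with $J^\natural$ and $N$ in place of $J$ and $M$.

\begin{lemma}\label{l:ds}
Let $\delta$ be essentially square-integrable.
\begin{enumerate}
\item $J^\natural_{\delta^*}(-s)\circ N(\delta[s],\delta^*[-s])\doteq J^\natural_\delta(s)$.
\item If $e(\delta)\ge0$, then $\Ord_{s=0}J_\delta(s)=\one(\delta\text{ is distinguished})$ and $\Ord_{s=0}J^\natural_\delta(s)=-b(\phi_\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By generic irreducibility and (D2), the left side equals $\alpha_\delta(s)J^\natural_\delta(s)$ for a meromorphic function $\alpha_\delta$. After twisting, we must show that for unitary $\delta$ the function $\alpha_\delta$ has no real zero or pole. Let $\pi=\delta\times\delta$ and $\phi=\phi_\pi$. By Lemma \ref{l:formal}(2) and (N1), the function $\alpha_\pi$ defined in the same way has the same orders as $\alpha_\delta^2$. Since $\pi$ lives on a space of even dimension, \cite[Theorem 6.6 and Corollary 6.8]{MOY} apply to it. They show that the ratio of $J_{\pi^*}(-s)\circ M(\pi[s],\pi^*[-s])$ to $J_\pi(s)$ has, at real points, the same order as
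\[
\frac{L_E(\frac12-s,\phi)}{L_E(\frac12+s,\phi)}\cdot\frac{L^+(-2s,\phi)}{L^+(1+2s,\phi)}\cdot\frac{L^-(2s,\phi)}{L^-(1-2s,\phi)}.
\]
Here $\phi$ and $\phi^*$ are interchangeable, because $\phi$ is unitary and $s$ is real. So this is also the order of $C(-s,\phi^*)R(2s,\phi\otimes\phi^c)/C(s,\phi)$, and $\alpha_\pi$ has order zero at every real point.

(2) The pole is simple for distinguished $\delta$ by \cite[Proposition 6.11]{MOY}. Otherwise there is no pole, by \cite[Propositions 4.13 and 4.14]{MOY}: a leading polar term would be a non-zero invariant form that vanishes on the open orbit. Finally $C(s,\phi_\delta)$ has order $\one(\phi_\delta\text{ is of type }+)$ at $0$, and we apply (D1).
\end{proof}

\begin{corollary}\label{c:pos}
If $\pi$ is a quotient of a product $\Sigma$ of essentially square-integrable representations with positive exponents, then $J_\pi(s)$ is holomorphic at $0$.
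\end{corollary}

\begin{proof}
For $\Sigma$ this follows from Lemma \ref{l:formal}(2), (N2) and Lemma \ref{l:ds}(2). It passes to $\pi$ by Lemma \ref{l:formal}(1).
\end{proof}

\section{Singularities of local intertwining periods}\label{s:sing}

\subsection{Proof of Theorem \ref{t:loc}}
Let $\delta_1,\dots,\delta_r$ be the Langlands data of $\pi$, with $e(\delta_1)\ge\dots\ge e(\delta_r)$. For $\lambda\in\C^r$ consider the $2r$ representations $\delta_i[\lambda_i]$ and $\delta_i^*[-\lambda_i]$. For an ordering $o$ of them, let $I_o(\lambda)$ be their product in that order. Let $N_{o'|o}(\lambda):I_o(\lambda)\to I_{o'}(\lambda)$ be the normalized operator.

Call $o$ \emph{dominant} if the exponents at $\lambda=0$ are non-increasing. By (N2), $N_{o'|o}$ is holomorphic at $0$ if $o$ is dominant, and also if the reverse of $o'$ is dominant. Call $o$ \emph{paired} if it has the form $(\gamma_1,\gamma_1^*,\dots,\gamma_r,\gamma_r^*)$, where each $\gamma_j$ is some $\delta_i[\lambda_i]$ or $\delta_i^*[-\lambda_i]$. For a paired ordering set
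\[
\cJ_o(\lambda)=J^\natural_{\gamma_1}(0)\boxtimes\dots\boxtimes J^\natural_{\gamma_r}(0).
\]
This is meromorphic in $\lambda$.

\subsubsection{The functional equations}
We claim that for all paired orderings
\begin{equation}\label{e:FE}
\cJ_{o'}\circ N_{o'|o}\doteq\cJ_o.
\end{equation}
By (N1) it suffices to consider two moves. The exchange of $\gamma_j$ with $\gamma_j^*$ is Lemma \ref{l:ds}(1). For the exchange of two adjacent pairs we may take $r=2$. Apply Lemma \ref{l:formal}(1) to $f=N(\gamma_1,\gamma_2)$. Its transpose is $N(\gamma_2^*,\gamma_1^*)$, since the two normalizing factors agree. We get
\[
J^\natural_{\gamma_2\times\gamma_1}(0)\circ\big(N(\gamma_1,\gamma_2)\times1\big)\doteq J^\natural_{\gamma_1\times\gamma_2}(0)\circ\big(1\times N(\gamma_2^*,\gamma_1^*)\big)
\]
on $\gamma_1\times\gamma_2\times\gamma_2^*\times\gamma_1^*$. Expanding both sides by Lemma \ref{l:formal}(2) and using (N1) gives \eqref{e:FE}.

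We may therefore define $\cJ_o$ for every ordering $o$, up to $\doteq$, so that \eqref{e:FE} always holds.

\subsubsection{A dominant ordering}
Choose the $\gamma_j$ so that their exponents at $\lambda=0$ are non-negative. Let $t_1>\dots>t_p$ be the positive exponents that occur, and let $\Gamma_i$ be the product of the $\gamma_j$ of exponent $t_i$. Let $\tau_{p+1}$ be the product of the $\gamma_j\times\gamma_j^*$ with $\gamma_j$ of exponent zero, and put
\[
\tau_i=\Gamma_i\times\tau_{i+1}\times\Gamma_i^*\qquad(1\le i\le p).
\]
Then $\tau_1=I_{o^+}(\lambda)$ for a dominant ordering $o^+$. Let $\ell_{p+1}(\lambda)$ be the $\boxtimes$-product of the forms $J^\natural_{\gamma_j}(0)$ with $\gamma_j$ of exponent zero. Define forms on $\tau_i$ by
\[
\ell_i(\lambda)=\big(J_{\Gamma_i}(0)\boxtimes\ell_{i+1}(\lambda)\big)\circ\big(1\times M(\tau_{i+1},\Gamma_i^*)\big).
\]
By Corollary \ref{c:pos} and (N2), both $J_{\Gamma_i}(0)$ and $M(\tau_{i+1},\Gamma_i^*)$ are holomorphic at $\lambda=0$. Their normalizing factors are holomorphic and non-zero there. Hence $\cJ_{o^+}\doteq\ell_1$, by Lemma \ref{l:formal}(2) and \eqref{e:FE}.

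Restrict to the line $\underline s=(s,\dots,s)$. By Lemma \ref{l:ds}(2), $\ell_{p+1}(\underline s)$ has order $-b(\phi_\pi)$ at $s=0$. At $\lambda=0$ the map $x\mapsto(M(\tau_{i+1},\Gamma_i^*)x)(1)$ takes every pure tensor as a value, as one sees from sections supported in the big cell. So Lemma \ref{l:support} applies to the leading term of $\ell_{i+1}(\underline s)$, and shows that $\ell_i(\underline s)$ has the same order. Thus
\begin{equation}\label{e:dom}
\Ord_{s=0}\cJ_{o^+}(\underline s)=-b(\phi_\pi).
\end{equation}

\subsubsection{Descent to the Langlands quotient}
Let $\Sigma=\delta_1\times\dots\times\delta_r$ and $\tilde\Sigma=\delta_r\times\dots\times\delta_1$. By (N3) the normalized operator $\Sigma\to\tilde\Sigma$ factors as $\iota\circ q$, where $q:\Sigma\to\pi$ is surjective and $\iota:\pi\to\tilde\Sigma$ is injective. The normalized operator $\tilde\Sigma^*\to\Sigma^*$ is a multiple of $q^*\circ\iota^*$. Let $o_1,o_2,o_3$ be the orderings given by
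\[
\Sigma\times\tilde\Sigma^*,\qquad\tilde\Sigma\times\tilde\Sigma^*,\qquad\tilde\Sigma\times\Sigma^*.
\]
We have $\cJ_{o^+}\doteq\cJ_{o_2}\circ N_{o_2|o_1}\circ N_{o_1|o^+}$, and the two operators are holomorphic at $\lambda=0$. Compute $\cJ_{o_2}$ from the paired ordering $(\delta_r,\delta_r^*,\dots,\delta_1,\delta_1^*)$. Each factor then depends on a single $\lambda_i$ or $\lambda_i+\lambda_j$. So $\cJ_{o_2}$ can be restricted to the line $\underline s$, and by Lemma \ref{l:formal}(2) its restriction is $J^\natural_{\tilde\Sigma}(s)$. On this line $N_{o_2|o_1}=(\iota\circ q)\times1$. Applying Lemma \ref{l:formal}(1) to $\iota$, we obtain
\begin{equation}\label{e:desc}
\cJ_{o^+}(\underline s)\doteq J^\natural_\pi(s)\circ\Psi(s),\qquad\Psi(s)=(q\times\iota^*)\circ N_{o_1|o^+}(\underline s).
\end{equation}
The map $\Psi(s):I_{o^+}(\underline s)\to\pi[s]\times\pi^*[-s]$ is holomorphic at $0$.

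Let $o^-$ be the reverse of $o^+$. In the factorization
\[
N_{o^-|o^+}\doteq N_{o^-|o_3}\circ N_{o_3|o_1}\circ N_{o_1|o^+}
\]
all operators are holomorphic at $0$, and $N_{o_3|o_1}(0)$ factors through $q\times\iota^*$. The left side is non-zero at $0$ by (N3). Hence $\Psi(0)\ne0$. As $\pi\times\pi^*$ is irreducible, $\Psi(0)$ is surjective. Composition with $\Psi(s)$ therefore does not change the order at $s=0$, and the theorem follows from \eqref{e:dom} and \eqref{e:desc}. \qed

\subsection{Local components of discrete representations}

\begin{corollary}\label{c:loc}
Let $\pi=U(\phi,k)$ with $\phi\simeq\phi^*$. Then
\[
\Ord_{s=0}J_\pi(s)=\Ord_{s=0}C(s,\phi\ang k)-b_k(\phi)-2a_k(\phi).
\]
Moreover, $J_\pi(s)$ is holomorphic and non-zero at every real $s\ge k/2$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{t:loc} with Proposition \ref{p:compare}(1). The last assertion follows from Corollary \ref{c:pos}, since the exponents of $\pi$ exceed $-k/2$.
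\end{proof}

\begin{remark}\label{r:grp}
In the group case $\pi\simeq\pi^*$ means that $\pi=\pi_1\otimes\pi_1^\vee$, and $L^\pm(s,\phi_\pi)=L(s,\phi_{\pi_1}\otimes\phi_{\pi_1}^\vee)$. The form $J_\pi(s)$ is the invariant pairing composed with $M(\pi_1[s],\pi_1[-s])$; see the proof of \cite[Proposition 6.18]{MOY}. For unitary $\pi_1$ the normalized operator has order zero at $0$, because $\pi_1\times\pi_1$ is irreducible and $N(-s)N(s)\doteq1$. Also $\Delta=0$. It follows that Theorem \ref{t:loc} for such $\pi$, Proposition \ref{p:compare} and Corollary \ref{c:loc} hold with $\kappa=1$ and $a_k=b_k=0$. Formula \eqref{e:unr} is that of Gindikin and Karpelevich.
\end{remark}

\section{The local-global principle for the cuspidal spectrum}\label{s:cusp}

From now on $F$ is a number field. Let $\pi$ be discrete with $\JL(\pi)=\Speh(\sigma,k)$. If $\pi$ is distinguished, then $\sigma\simeq\sigma^*$, by (D2) and strong multiplicity one. The same holds if $L^+(s,\sigma)$ has a pole at $s=1$. In proving the main theorems we may therefore assume that $\sigma\simeq\sigma^*$, and hence that $\pi\simeq\pi^*$. Outside the Galois case, their hypotheses exclude $\sigma=1$ and $\sigma=\eta$.

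\subsection{The Maass-Selberg relations}
Let $\pi$ be a cuspidal representation of $G(W)$. Define the global period $J_\pi(s)$ by the adelic version of the local integral, with $\ang\cdot$ the Petersson pairing. Let $\cE(\varphi,s)$ be the Eisenstein series and $M(s)$ the intertwining operator on $\pi[s]\times\pi^*[-s]$. Extend $\cP$ to the regularized period of \cite{Zyd}, which is recalled in \S\ref{ss:reg}. Then
\begin{equation}\label{e:PE}
\cP(\cE(\varphi,s))=J_\pi(\varphi,s).
\end{equation}
If $W$ is an $\cA$-module this is \cite[Corollary 7.6]{MOY}; Section 7 of that paper makes no assumption on $\JL(\pi)$.

In Section \ref{s:res} we also need \eqref{e:PE} when $E$ is a field and $W$ admits no $\cA$-structure. The proof of \cite[Lemmas 7.4 and 7.5]{MOY} applies and becomes shorter. Indeed, the constant terms of $\cE(\varphi,s)$ along the stabilizers of proper $\cA$-submodules vanish, so truncation has no effect. In the unfolding, the orbits of subspaces $W_1$ with $0\ne W_1\cap W_1\bj\ne W_1$ contribute zero by cuspidality, and there is no orbit with $W_1=W_1\bj$. Only the open orbit remains.

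For the rest of this section $W$ is an $\cA$-module, and we identify $\pi^*$ with $\pi$. By \cite[Corollary 7.7, the Maass-Selberg relations following it, and Lemma 8.2]{MOY},
\begin{equation}\label{e:MS}
J_\pi(s)=J_\pi(-s)\circ M(s),\qquad\lim_{s\to0}sJ_\pi(s)=c\,\big(Z\circ M(0)-Z\big),
\end{equation}
with $c\ne0$. Here $Z=\cP|_\pi\boxtimes\cP|_\pi$ is the closed intertwining period. It is non-zero if and only if $\pi$ is distinguished, by the argument of \cite[Proposition 2]{JR}.

\subsection{The order of the global intertwining period}
Let $S$ be a sufficiently large finite set of places. By \eqref{e:unr}, on sections that are spherical outside $S$ we have
\begin{equation}\label{e:fact}
J_\pi(s)=C^S(s)\bigotimes_{v\in S}J_{\pi_v}(s)
\end{equation}
up to a non-zero constant. Corollary \ref{c:loc} and Lemma \ref{l:globalL} now give the following.

\begin{proposition}\label{p:order}
We have
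\[
\Ord_{s=0}J_\pi(s)=\varsigma_\sigma+\one(k\text{ odd})\Ord_{s=1/2}L_E(s,\sigma)-\sum_v\big(b_k(\phi_{\sigma_v})+2a_k(\phi_{\sigma_v})\big).
\]
\end{proposition}

\begin{lemma}\label{l:parity}
If every $\pi_v$ is distinguished, then $\Ord_{s=0}J_\pi(s)$ is odd and $M(0)=-1$.
\end{lemma}

\begin{proof}
At a place $v$, let $m_v$ be the size of the matrices over the local division algebra, and let $\kappa_v$ be the local sign $\kappa$. We claim that $\prod_v\kappa_v^{m_v}=1$. In the Galois case $m_v$ is even whenever $\kappa_v=-1$. In the other cases $n$ is even and $m_v=n/d_v$. Then $m_v$ is odd exactly when $\frac n2\operatorname{inv}_v(B)$ is the non-zero element of $\frac12\Z/\Z$, and the claim follows from $\sum_v\operatorname{inv}_v(B)=0$.

Let $\Lambda(s)=\prod_vL_E(s,\phi_{\pi_v})$. By \eqref{e:fact}, Theorem \ref{t:loc} and the proof of Lemma \ref{l:globalL},
\[
\Ord_{s=0}J_\pi(s)=\varsigma_\sigma+\Ord_{s=1/2}\Lambda(s)+\sum_v\big(w(\phi_{\pi_v})-w(\phi_{\sigma_v}\ang k)\big)-\sum_vb(\phi_{\pi_v}).
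\]
The first sum is even by Proposition \ref{p:compare}(2) and the claim. The second is even by \eqref{e:distpar}. The parameters $\phi_{\pi_v}$ and $\phi_{\sigma_v}\ang k$ have the same $\gamma$-factors, so $\Lambda$ satisfies a functional equation under $s\mapsto1-s$, with sign $\prod_v\varepsilon(\phi_{\pi_v})$. By \eqref{e:distpar} and the claim this sign is $1$. Hence $\Ord_{s=1/2}\Lambda(s)$ is even, and $\Ord_{s=0}J_\pi(s)$ is odd.

The operator $M(s)$ is holomorphic at $0$, and $M(0)$ is a scalar because every $\pi_v\times\pi_v$ is irreducible. Comparing leading terms in the first identity of \eqref{e:MS} shows that this scalar is $-1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:gal}, \ref{t:lin} and \ref{t:tw} for cuspidal $\pi$]
By Proposition \ref{p:order}, the conditions in each theorem hold if and only if $J_\pi(s)$ has a pole at $0$. If it has one, then $Z\ne0$ by \eqref{e:MS}, so $\pi$ is distinguished. Conversely, if $\pi$ is distinguished, then so is every $\pi_v$. Lemma \ref{l:parity} and \eqref{e:MS} then give $\lim_{s\to0}sJ_\pi(s)=-2cZ\ne0$.
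\end{proof}

\section{The residual spectrum}\label{s:res}

In this section we are in the Galois or the twisted linear case. The algebra $\cA$ is then simple, so an $\cA$-module is determined by its dimension.

\subsection{Residual representations}
We recall the classification in \cite{MW89}, \cite[\S5 and Appendix]{Bad} and \cite[\S18]{BR}. Let $\pi$ be a cuspidal representation of $G(W)$ with $\JL(\pi)=\Speh(\sigma,k)$, and let $a=\dim W$. For $r\ge1$ put $s_r=k(r-1)/2$. The iterated residues of the Eisenstein series at
\[
\pi[s_r]\times\pi[s_r-k]\times\dots\times\pi[-s_r]
\]
span a discrete representation $\Pi_r$ with $\JL(\Pi_r)=\Speh(\sigma,kr)$. Every discrete representation is obtained in this way.

A pole of $M(\pi[s],\pi[-s])$ with $\operatorname{Re}s>0$ is simple and produces a residual representation, so $s=k/2$ is the only one. Consequently only the longest Weyl element survives in the constant term of an iterated residue. The only cuspidal exponent of $\Pi_r$ is thus the increasing sequence $(-s_r,\dots,s_r)$. Its constant term of type $(r_1a,\dots,r_ta)$ lies in the product of the corresponding twists of $\Pi_{r_1},\dots,\Pi_{r_t}$.

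\subsection{Regularized periods}\label{ss:reg}
Let $G=G(V)$ and $H=H(V)$. Fix a maximal flag of $\cA$-submodules of $V$, and let $Q$ run over the stabilizers in $G$ of its subflags. Suppose that the constant terms of an automorphic form $f$ decompose as $f_Q=\sum_if_{Q,i}$, where $f_{Q,i}$ is an eigenfunction of the split centre of $M_Q$ with normalized exponent $\lambda_{Q,i}$. In view of \eqref{e:mod}, the regularized period of \cite{JLR,LR} and \cite[\S4]{Zyd} is
\begin{equation}\label{e:reg}
\cP(f)=\sum_Q\sum_ip_Q^T(f_{Q,i})\int^*_{\mathfrak a_Q^G}\tau_Q(X-T)\,e^{\ang{\lambda_{Q,i},X}}\,dX.
\end{equation}
Here $p_Q^T$ is the integral, over $K_H\times[M_Q\cap H]^1$, of the mixed truncation along $Q$. It preserves holomorphy in families of Eisenstein series. The function $\tau_Q$ is the characteristic function of the positive chamber. The last integral is defined by meromorphic continuation, and equals a non-zero constant times
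\[
e^{\ang{\lambda_{Q,i},T}}\prod_{\varpi}\ang{\lambda_{Q,i},\varpi}^{-1},
\]
where $\varpi$ runs over the fundamental coweights of $Q$, one for each proper non-zero member of the flag.

When no denominator vanishes, $\cP(f)$ is independent of $T$ and is invariant under $H(\A)$. When all $\ang{\lambda_{Q,i},\varpi}$ have negative real part, the period integral converges absolutely and equals $\cP(f)$. In particular this is so on $\Pi_r$.

\subsection{Removing two blocks}
We keep the assumptions on $\sigma$ made at the start of Section \ref{s:cusp}. The representation $\Pi_r$ lives on $G(V)$, where $V$ is an $\cA$-module of dimension $ra$ over $D$. The space $W$ need not be an $\cA$-module.

\begin{lemma}\label{l:two}
$\Pi_2$ is distinguished if and only if $L^+(s,\sigma)$ has a pole at $s=1$.
\end{lemma}

\begin{proof}
For $\cE(\varphi,s)$ the denominators in \eqref{e:reg} are multiples of $s$. So we may take residues at $s=k/2$ in \eqref{e:PE}, and $\Pi_2$ is distinguished if and only if $J_\pi(s)$ has a pole there. Now apply \eqref{e:fact}, Corollary \ref{c:loc} and Lemma \ref{l:globalL}.
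\end{proof}

\begin{proposition}\label{p:step}
For $r\ge3$, $\Pi_r$ is distinguished if and only if $\Pi_{r-2}$ is distinguished.
\end{proposition}

\begin{proof}
Write $V=W^\cA\oplus V'$, and choose the maximal flag to pass through $W^\cA$. Let $Q_0$ be the stabilizer of $W^\cA$ and $\varpi_0$ its fundamental coweight. Let $f(z)$ be the Eisenstein series attached to a section $\varphi$ of
\begin{equation}\label{e:fam}
\pi[s_r+(r-1)z]\times\Pi_{r-1}[-\tfrac k2-z].
\end{equation}
Taking the iterated residue in stages shows that the forms $\Res_{z=0}f(z)$ span $\Pi_r$.

\emph{Step 1: $\cP(f(z))=0$.} Fix an inert place at which $\pi$ is unramified. For generic real $z$, the local component of \eqref{e:fam} is irreducible. Its exponents are not symmetric about zero, since the sum of their cubes is a polynomial in $z$ whose cubic coefficient is a positive multiple of $(r-1)^3-(r-1)$. By (D2) it is not distinguished. So the meromorphic function $\cP(f(z))$ vanishes identically. (See \cite{CC} for general results of this kind.)

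\emph{Step 2: the residue of \eqref{e:reg}.} The constant term $f(z)_Q$ vanishes unless $Q$ has type $(r_1a,\dots,r_ta)$. In that case it equals $\sum_{i=1}^tf_{Q,i}(z)$. In $f_{Q,i}(z)$ the first factor of \eqref{e:fam} is placed in the $i$-th block, and the other $r-1$ copies of $\pi$ appear with increasing exponents. This follows by taking residues in \cite[II.1.7]{MW95}.

The cuspidal components of $f_{Q,i}(z)$ are obtained by moving the first factor to the right, past at most $r_1+\dots+r_i-1$ of the others. At $z=0$ the successive differences of exponents are $(r-1)k,(r-2)k,\dots$, and a pole occurs only for the difference $k$. By \cite[I.4.10]{MW95}, $f_{Q,i}(z)$ is therefore holomorphic at $0$ for $i<t$, and has at most a simple pole for $i=t$.

The denominator in \eqref{e:reg} attached to a member of the flag of dimension $ja$, $0<j<r$, is proportional to the sum of the first $j$ exponents. This sum equals
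\[
\tfrac k2(2-j)(r-j)+(r-j)z\qquad\text{or}\qquad-\tfrac k2j(r-j)-jz,
\]
according as the first factor of \eqref{e:fam} is or is not among the first $j$. It vanishes at $z=0$ only in the first case with $j=2$. Then $Q\subset Q_0$, the term $f_{Q,i}$ is part of the constant term of $f_{Q_0,1}$, and $i<t$ because $r\ge3$.

So two kinds of terms contribute to the residue of \eqref{e:reg} at $z=0$.
\begin{itemize}
\item The terms with $i=t$ have regular denominators. Their residues add up to $\cP(\Res_{z=0}f(z))$.
\item The terms coming from $f_{Q_0,1}$ have holomorphic coefficients and one vanishing denominator. Integrate first in the direction of $\varpi_0$. This shows that the residue of the cone integral along $\ang{\lambda,\varpi_0}=0$ is a non-zero constant, independent of $Q$, times the cone integral for $Q\cap M_{Q_0}$ in $M_{Q_0}$. These residues therefore add up to a non-zero multiple of the regularized period of $f_{Q_0,1}(0)$ over $H(W^\cA)\times H(V')$, integrated over $K_H$.
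\end{itemize}
Let
\[
\Phi:\Pi_{r-1}[-\tfrac k2]\to\pi^*[-s_r]\times\Pi_{r-2}
\]
be the constant term map, which is non-zero. Then $f_{Q_0,1}(0)$ is obtained from $(1\times\Phi)\varphi$ by forming the Eisenstein series $\cE(\cdot,s_r)$ on $G(W^\cA)$. Step 1 and \eqref{e:PE} give
\begin{equation}\label{e:rec}
\cP\big(\Res_{z=0}f(z)\big)=c\,\big(J_\pi(s_r)\boxtimes\cP|_{\Pi_{r-2}}\big)\big((1\times\Phi)\varphi\big),\qquad c\ne0.
\end{equation}
In particular, if $\Pi_r$ is distinguished then so is $\Pi_{r-2}$.

\emph{Step 3: the converse.} Suppose that $\Pi_{r-2}$ is distinguished. For large $S$, the restriction of $\cP$ to the vectors of $\Pi_{r-2}$ that are spherical outside $S$ is a non-zero invariant form $\ell$ on $\Pi_{r-2,S}$. Likewise $\Phi$ restricts to a non-zero map $\Phi_S$. Both extend continuously to smooth vectors. By \eqref{e:fact}, on sections that are spherical outside $S$ the right side of \eqref{e:rec} is a non-zero multiple of
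\[
C^S(s_r)\,\big(J_{\pi_S}(s_r)\boxtimes\ell\big)\circ(1\times\Phi_S).
\]
Since $s_r\ge k$, Lemma \ref{l:globalL} shows that $C^S(s_r)$ is finite and non-zero, and Corollary \ref{c:loc} shows that $J_{\pi_S}$ is holomorphic at $s_r$. The values $(\Phi_Sx)(1)$ form a non-zero invariant subspace of an irreducible representation of the Levi subgroup. They are thus dense in it, and $1\otimes\ell$ does not kill them all. By Lemma \ref{l:support} with $\gamma=\pi_S[s_r]$, the displayed form is non-zero. By continuity it is non-zero on some $K$-finite vector. Hence $\Pi_r$ is distinguished.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{t:gal} and \ref{t:tw}]
Write the given discrete representation as $\Pi_r$, so that its transfer is $\Speh(\sigma,kr)$. Fix a place $v$ and let $d$ be the degree of the local division algebra. By \S\ref{ss:JL} applied to $\pi_v$, the number $k\dim\xi/d$ is an integer for every summand $\xi$ of $\phi_{\sigma_v}$. Also $k/d$ is an integer if there is a summand $S_l$ with $l<d$.

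If $r$ is even, it follows that $a_{kr}(\phi_{\sigma_v})=b_{kr}(\phi_{\sigma_v})=0$ for all $v$. The conditions of the theorem for $(\sigma,kr)$ then reduce to the pole of $L^+(s,\sigma)$ at $s=1$. By Proposition \ref{p:step} and Lemma \ref{l:two}, this pole is equivalent to the distinction of $\Pi_r$.

If $r$ is odd, it follows that the conditions for $(\sigma,kr)$ are the same as those for $(\sigma,k)$. In this case $W$ is an $\cA$-module, and by Proposition \ref{p:step}, $\Pi_r$ is distinguished if and only if $\Pi_1=\pi$ is. The cuspidal case completes the proof.
\end{proof}

\end{document}
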